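\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\mm{{\mathcal M}}
\def\ac{{\mathcal{AC}}}
\def\dd{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A half-plane approach to Heisenberg Uniqueness Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the graph of $|t|^\alpha$, a hyperbola, a convex polygon or an ellipse.
Jaming and Kellay proved that $\Gamma$ and two lines through the origin form a Heisenberg
Uniqueness Pair for a set of directions of positive measure. We give a short proof that uses
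no dynamical system. If a straight line cuts a curve into two pieces, one of which projects
injectively in the first direction and the other in the second, then a single test function
shows that a measure on the curve is determined by these two projections. This settles the
first three families at once, and the ellipse only requires a $2\times2$ determinant.
The proof applies to all finite measures, absolutely continuous or not.
\end{abstract}

\keywords{Heisenberg uniqueness pairs; Cram\'er--Wold theorem; measures with given marginals}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of the main theorem of
Jaming and Kellay \cite{JK}, which concerns measures on a plane curve whose Fourier transform
vanishes on two lines.

For a closed set $\Gamma\subset\R^2$, let $\mm(\Gamma)$ be the space of finite complex Borel
measures carried by $\Gamma$. When $\Gamma$ is a piecewise smooth curve, $\ac(\Gamma)$ is the
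subspace of those having a density with respect to arc length. We write
$$
\widehat{\mu}(\xi)=\int_{\R^2}e^{-i\langle z,\xi\rangle}\dd\mu(z),
\qquad
\ell_\theta=\R(\cos\theta,\sin\theta).
$$

\begin{definition}
Let $\Lambda\subset\R^2$. We call $(\Gamma,\Lambda)$ a \emph{Heisenberg Uniqueness Pair} (HUP)
if no non-zero $\mu\in\ac(\Gamma)$ has $\widehat\mu=0$ on $\Lambda$. We call it a
\emph{strong} HUP if no non-zero $\mu\in\mm(\Gamma)$ has this property.
\end{definition}

Both notions are affine invariant. If $Tz=Mz+b$ with $M$ invertible, then
$\widehat{T_*\mu}(\xi)=e^{-i\langle b,\xi\rangle}\widehat\mu(M^*\xi)$, so that
\begin{itemize}
\item[{[Inv]}] $(T\Gamma,\Lambda)$ is a (strong) HUP exactly when $(\Gamma,M^*\Lambda)$ is one.
\end{itemize}

These pairs go back to Hedenmalm and Montes-Rodr\'iguez \cite{HMR}, who studied the hyperbola.
For two lines, the circle was treated by Lev \cite{Le} and Sj\"olin \cite{Sj1}, and the parabola
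by Sj\"olin \cite{Sj2}. Jaming and Kellay \cite{JK} then attached to the two lines a map of
$\Gamma$ into itself and studied its orbits. They use wandering intervals for convex graphs and
polygons, a separate induction for cusps, a projective transformation for the hyperbola and the
ergodic theorem for the ellipse. Gr\"ochenig and Jaming \cite{GJ} extended this method to
arbitrary finite measures on quadrics. An approach through boundary value problems is due to
Rigat and Wielonsky \cite{RW}.

Here is the result we prove. It is the Main Theorem of \cite{JK}, with ``HUP'' replaced by
``strong HUP''.

\begin{maintheorem}
Suppose that $\Gamma$ is
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the graph $\{(t,|t|^\alpha):t\in\R\}$ with $\alpha>0$, or
\item a hyperbola, or
\item a convex polygon, or
\item an ellipse.
\end{enumerate}
Then $(\Gamma,\ell_{\theta_1}\cup\ell_{\theta_2})$ is a strong HUP, and in particular a HUP, for
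all $(\theta_1,\theta_2)$ in a subset $E$ of $(-\pi/2,\pi/2)^2$ of positive measure.
\end{maintheorem}

In the language of the Cram\'er--Wold theorem, every finite measure on $\Gamma$ is thus determined
by two of its projections. The statement in \cite{JK} says ``polygon'', and its proof concerns
convex polygons. This is the only possible reading: Proposition \ref{prop:nonconvex} gives a
non-convex polygon for which every pair of lines fails.

Cases (i), (ii) and (iii) follow from one inequality, \eqref{eq:key} below. To apply it, one cuts
the graph along its axis of symmetry, the hyperbola between its branches, and the polygon along
a chord. Nothing is iterated and there is no change of variables. We never need to know how many
times a line meets $\Gamma$, so the cusp $\alpha<1$ costs no more than the parabola.

The key lemma belongs to a known family of results. Sets made of a graph over one axis and a
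graph over the other have long been studied as uniqueness sets for measures with given marginals,
by Seethoff and Shiflett \cite{SS}, Hestir and Williams \cite{HW}, Ahmad, Kim and McCann
\cite{AKM} and Moameni \cite{Mo}. In particular, a bounded function that strictly separates the
graphs is used in \cite[Theorem 4.1]{MP}. We do not claim that principle, and we use none of these
results. What is offered here is a direct proof for complex measures, together with the
observation that a straight cut reduces (i)--(iii) to it. For the ellipse we use Fourier
coefficients, an argument which is in substance that of \cite{Le,Sj1}.

Section \ref{sec:lemmas} contains the key lemma. Cases (i)--(iii) are proved in Section
\ref{sec:cut} and case (iv) in Section \ref{sec:ellipse}. Section \ref{sec:compl} is not needed
for the Main Theorem. It shows that the same lemma gives the optimal sets of angles for
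$\alpha\geq1$ and for the hyperbola, and it contains the non-convex example.

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Notation and key lemma}

Put $\pi_\theta(x,y)=x\cos\theta+y\sin\theta$. Throughout, $\ell_{\theta_1}$ and $\ell_{\theta_2}$
are distinct lines, $\Lambda=\ell_{\theta_1}\cup\ell_{\theta_2}$ and $\pi_j=\pi_{\theta_j}$.

The Fourier transform of the image measure $(\pi_\theta)_*\mu$ is
$s\mapsto\widehat\mu(s\cos\theta,s\sin\theta)$. Hence $\widehat\mu=0$ on $\Lambda$ if and only if
\begin{equation}\label{eq:slice}
\int (u\circ\pi_j)\dd\mu=0\qquad\text{for $j=1,2$ and every bounded Borel $u$ on $\R$.}
\end{equation}

\begin{lemma}\label{lem:key}
Let $\Gamma\subset\R^2$ be closed. Let $p=f\circ\pi_1$ and $q=g\circ\pi_2$, where
$f,g:\R\to\R$ are continuous, and set
$$
A=\Gamma\cap\{p\geq q\},\qquad B=\Gamma\cap\{p<q\}.
$$
If $\pi_1$ is one-to-one on $A$ and $\pi_2$ is one-to-one on $B$, then $(\Gamma,\Lambda)$ is a
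strong HUP.
\end{lemma}

\begin{proof}
Replacing $f,g$ by $2+\arctan f$ and $2+\arctan g$ changes neither $A$ nor $B$, so we may assume
that $f$ and $g$ are positive and bounded. Let $\mu\in\mm(\Gamma)$ satisfy \eqref{eq:slice}, and
write $\mathrm{d}\mu=\overline{w}\dd|\mu|$ with $w$ Borel and $|w|=1$.

By injectivity, there are functions $u,v$ on $\R$, of modulus at most $1$, such that
$$
u\circ\pi_1=w\ \text{ on }A,\qquad v\circ\pi_2=w\ \text{ on }B.
$$
We take $u=0$ outside $\pi_1(A)$ and $v=0$ outside $\pi_2(B)$. Then $u$ is Borel. Indeed, $A$ is
$\sigma$-compact, so $\pi_1(A\cap F)$ is $\sigma$-compact for every closed $F$, and the inverse of
$\pi_1|_A$ is therefore a Borel map on a Borel set. The same argument applies to $v$.

By \eqref{eq:slice}, the function $\varphi=(fu)\circ\pi_1+(gv)\circ\pi_2$ has integral zero
against $\mu$. On $A$, the first term of $\varphi\overline w$ equals $p$ and the second has
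modulus at most $q$. On $B$, the second term equals $q$ and the first has modulus at most $p$.
Thus $\Re(\varphi\overline w)\geq|p-q|$ on all of $\Gamma$, and
\begin{equation}\label{eq:key}
0=\Re\int\varphi\dd\mu\geq\int|p-q|\dd|\mu|.
\end{equation}
It follows that $|\mu|(B)=0$. Using \eqref{eq:slice} once more,
$|\mu|(A)=\int(u\circ\pi_1)\dd\mu=0$.
\end{proof}

\subsection{Cutting a curve by a line}

The Main Theorem only requires affine $f$ and $g$.

\begin{corollary}\label{cor:cut}
Let $\Gamma\subset\R^2$ be closed and let $H$ be a closed half-plane. If one of the projections
$\pi_1,\pi_2$ is one-to-one on $\Gamma\cap H$ and the other is one-to-one on $\Gamma\setminus H$,
then $(\Gamma,\Lambda)$ is a strong HUP.
\end{corollary}

\begin{proof}
Number the lines so that $\pi_1$ goes with $\Gamma\cap H$. As $\pi_1,\pi_2$ form a basis of the
linear forms on $\R^2$, we can write $H=\{c_1\pi_1\geq c_2\pi_2+c\}$. Apply Lemma \ref{lem:key}
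with $p=c_1\pi_1$ and $q=c_2\pi_2+c$.
\end{proof}

\section{Heisenberg Uniqueness Pairs obtained from a straight cut}\label{sec:cut}

\subsection{The graph of $|t|^\alpha$, $\alpha>0$}

\begin{theorem}\label{th:graph}
Let $\Gamma$ be the graph of $|t|^\alpha$, $\alpha>0$. If
$-\pi/2<\theta_2\leq0\leq\theta_1<\pi/2$, then $(\Gamma,\Lambda)$ is a strong HUP.
\end{theorem}

\begin{proof}
The function $t\cos\theta_j+|t|^\alpha\sin\theta_j$ is strictly increasing on $[0,+\infty)$ for
$j=1$, and on $(-\infty,0]$ for $j=2$. Apply Corollary \ref{cor:cut} with $H=\{x\geq0\}$.
\end{proof}

This proves (i), with the same set $E=(0,\pi/2)\times(-\pi/2,0)$ for every $\alpha$.

\subsection{Hyperbolas}

\begin{theorem}\label{th:hyp}
Let $\Gamma=\{y^2-x^2=1\}$. If $|\theta_1|,|\theta_2|<\pi/4$, then $(\Gamma,\Lambda)$ is a
strong HUP.
\end{theorem}

\begin{proof}
The functions $x\cos\theta_j\pm\sqrt{1+x^2}\sin\theta_j$ have derivative at least
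$\cos\theta_j-|\sin\theta_j|>0$. So both projections are one-to-one on each branch. Apply
Corollary \ref{cor:cut} with $H=\{y\geq0\}$.
\end{proof}

Every hyperbola is an affine image of this one. An invertible linear map acts on the set
$\R/\pi\Z$ of directions as a diffeomorphism, so it preserves the property of having positive
measure. Hence (ii) follows from [Inv].

\subsection{Convex polygons and convex curves with a corner}

\begin{theorem}\label{th:poly}
Let $\Gamma$ be the boundary of a compact convex set with non-empty interior. Assume that neither
$\pi_1$ nor $\pi_2$ is constant on a segment of $\Gamma$, and that both reach their minimum over
$\Gamma$ at the same point $O$. Then $(\Gamma,\Lambda)$ is a strong HUP.
\end{theorem}

\begin{proof}
Let $P_j$ be the point of $\Gamma$ where $\pi_j$ is maximal. Each extreme value of $\pi_j$ is
taken once on $\Gamma$ and, by convexity, each intermediate value is taken exactly twice. So
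$\pi_j$ is one-to-one on each of the two arcs from $O$ to $P_j$.

Consider the two arcs from $O$ to $P_1$. One of them does not have $P_2$ as an interior point. It
lies in an arc from $O$ to $P_2$, so $\pi_2$ is one-to-one on it, while $\pi_1$ is one-to-one on
the other. Finally, there is a closed half-plane $H$, bounded by the line $OP_1$, such that
$\Gamma\cap H$ is exactly one of the two arcs. (If one arc is the segment $[O,P_1]$, take the
half-plane that meets $\Gamma$ only along this segment.) Corollary \ref{cor:cut} applies.
\end{proof}

Let $O$ be a vertex of a convex polygon, with interior angle $\beta<\pi$. The angles $\theta$ for
which $\pi_\theta$ is minimal at $O$ fill an interval of length $\pi-\beta$. Discard the finitely
many that are normal to a side. Theorem \ref{th:poly} applies to any two of the remaining angles.
Reducing them modulo $\pi$, we obtain (iii).

\section{The ellipse}\label{sec:ellipse}

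By [Inv], as for the hyperbola, it suffices to treat the unit circle.

\begin{theorem}[Lev \cite{Le}, Sj\"olin \cite{Sj1}]\label{th:circle}
Let $\Gamma$ be the unit circle. If $\theta_2-\theta_1\notin\pi\Q$, then $(\Gamma,\Lambda)$ is a
strong HUP. Otherwise it is not a HUP.
\end{theorem}

\begin{proof}
Parametrize $\Gamma$ by $(\cos t,\sin t)$, so that $\pi_j=\cos(t-\theta_j)$. Let
$\mu\in\mm(\Gamma)$ satisfy \eqref{eq:slice} and put $c_n=\int e^{int}\dd\mu$. Since
$\cos n(t-\theta_j)=\cos(n\arccos\pi_j)$ is a bounded function of $\pi_j$, we have
$$
e^{-in\theta_j}c_n+e^{in\theta_j}c_{-n}=0,\qquad j=1,2,\quad n\geq0.
$$
For $n=0$ this gives $c_0=0$. For $n\geq1$ the system has determinant
$2i\sin n(\theta_2-\theta_1)$. If $\theta_2-\theta_1\notin\pi\Q$, then all the $c_n$ vanish, and
so does $\mu$.

If $n(\theta_2-\theta_1)\in\pi\Z$ for some $n\geq1$, then $\sin n(t-\theta_1)$ is odd about both
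$\theta_1$ and $\theta_2$. The measure $\sin n(t-\theta_1)\dd t$ therefore satisfies
\eqref{eq:slice}.
\end{proof}

The pairs with $\theta_2-\theta_1\in\pi\Q$ form a null set. This gives (iv) and completes the proof
of the Main Theorem.

\section{Complements}\label{sec:compl}

\subsection{Optimal sets of angles}

For $\alpha\geq1$ and for the hyperbola, \cite{JK} also determines exactly which pairs of lines
work. Both statements follow from Lemma \ref{lem:key}.

\begin{proposition}
Let $\Gamma$ be the graph of $|t|^\alpha$, $\alpha\geq1$. Then $(\Gamma,\Lambda)$ is a strong HUP
for any two distinct lines.
\end{proposition}

\begin{proof}
If $\alpha>1$, the function $t\cos\theta_j+|t|^\alpha\sin\theta_j$ is strictly monotone on each
side of some point $t_j$. Number the lines so that $t_1\leq t_2$, and apply Corollary
\ref{cor:cut} with $H=\{x\geq t_1\}$.

If $\alpha=1$, then $\Gamma$ consists of two half-lines. Each $\pi_j$ fails to be one-to-one on at
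most one of them, and $\pi_1,\pi_2$ cannot fail on the same one. Apply Corollary \ref{cor:cut}
with $H=\{x\geq0\}$.
\end{proof}

\begin{proposition}
Let $\Gamma=\{(t,1/t):t\neq0\}$. If $\theta_1+\theta_2\notin\pi\Z$, then $(\Gamma,\Lambda)$ is a
strong HUP. Otherwise it is not a HUP.
\end{proposition}

\begin{proof}
If one of the lines, say the first, is a coordinate axis, then $\pi_1$ is one-to-one on $\Gamma$
and Lemma \ref{lem:key} applies with $p=1$, $q=0$. Otherwise, $\pi_j$ is a non-zero multiple of
$t+a_j/t$, where $a_j=\tan\theta_j\neq0$. Two distinct parameters $s,t$ then have the same image
under $\pi_j$ exactly when $st=a_j$.

If $\theta_1+\theta_2\notin\pi\Z$, we may assume that $|a_1|<|a_2|$. Then $\pi_1$ is one-to-one on
$\{t^2\geq|a_2|\}$ and $\pi_2$ is one-to-one on $\{t^2<|a_2|\}$. Take $p=(t+a_1/t)^2$ and
$q=(t+a_2/t)^2+c$. The difference
$$
p-q=2(a_1-a_2)-c-\frac{a_2^2-a_1^2}{t^2}
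$$
is strictly increasing in $t^2$. Choose $c$ so that it vanishes at $t^2=|a_2|$, and apply
Lemma \ref{lem:key}.

If $a_2=-a_1$, the involutions $\sigma_j(t)=a_j/t$ commute, and $\pi_j\circ\sigma_j=\pi_j$. So
$\mu=(I-\sigma_{1*})(I-\sigma_{2*})\nu$ satisfies \eqref{eq:slice} for every $\nu\in\ac(\Gamma)$.
Take $\nu\neq0$ carried by a small neighbourhood of a point $t_0$ with $t_0^2\neq|a_1|$. The four
points $\pm t_0$, $\pm a_1/t_0$ are distinct, so $\mu$ is a non-zero element of $\ac(\Gamma)$.
\end{proof}

\begin{remark}
The criterion is stated in this form in \cite{GJ}. In \cite{JK}, where $\Gamma=\{y^2-x^2=1\}$, the
exceptional case is $\tan\theta_1\tan\theta_2=1$, that is, orthogonality for the form $y^2-x^2$.
For $0<\alpha<1$ we do not describe all the admissible pairs of angles. That question is also
left open in \cite{JK}.
\end{remark}

\subsection{Non-convex polygons}

The example below relies on the classical construction of measures with vanishing projections as
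convolutions of differences of Dirac masses.

\begin{proposition}\label{prop:nonconvex}
There is a simple closed polygon $\Gamma$ that forms a HUP with no pair of lines through the
origin.
\end{proposition}

\begin{proof}
Let $S=[-5,5]\times\{0,1,2\}$ and let $\nu$ be arc length on $[-1,1]\times\{0\}$. For
$|\theta_1|,|\theta_2|\leq\pi/3$, put $a_j=\tan\theta_j$ and
$$
\mu=\nu*\bigl(\delta_{(0,1)}-\delta_{(a_1,0)}\bigr)*\bigl(\delta_{(0,1)}-\delta_{(a_2,0)}\bigr).
$$
As $|a_j|<2$, we have $\mu\in\ac(S)$. The part of $\mu$ on $\{y=2\}$ is a translate of $\nu$, so
$\mu\neq0$. Moreover,
$$
\widehat\mu(\xi,\eta)=\widehat\nu(\xi,\eta)\,(e^{-i\eta}-e^{-ia_1\xi})(e^{-i\eta}-e^{-ia_2\xi})
$$
vanishes on $\Lambda$. Hence $(S,\Lambda)$ is not a HUP when both directions avoid the arc
$(\pi/3,2\pi/3)$ of $\R/\pi\Z$.

Rotate $S$ by $0$, $\pi/3$ and $2\pi/3$, and translate the three copies far apart. The three
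corresponding arcs are disjoint, so any two directions avoid at least one of them. It remains to
join the nine disjoint segments, by polygonal paths, into a simple closed polygon $\Gamma$. For
every $\Lambda$, one of the three copies carries a non-zero $\mu\in\ac(\Gamma)$ with
$\widehat\mu=0$ on $\Lambda$.
\end{proof}

\end{document}
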